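\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Kring}{\mathfrak K}
\newcommand{\Sring}{\mathfrak S}
\newcommand{\Zt}{\Z[\vartheta]}
\newcommand{\Ga}[2]{\alpha_{#1#2}}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\prto}{\twoheadrightarrow}
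\DeclareMathOperator{\im}{im}

\begin{document}

\title[Actions of prime order on Cuntz algebras]{A short proof of the
  classification of \(\Z/p\)-actions on Cuntz algebras up to
  equivariant KK-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Meyer's classification of the exact modules
  over K\"ohler's ring whose K-theory piece is a cyclic group.  These
  modules describe the actions of a group of prime order on stabilised
  Cuntz algebras in the equivariant bootstrap class.  We show that
  such a module is essentially a single exact hexagon.  An elementary
  lemma about modules over the cyclotomic integers, applied once to
  each half of the hexagon, then produces Meyer's entire list.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

By the theorem of Kirchberg and Phillips, KK-theory classifies stable
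Kirchberg algebras (see~\cite{Phillips}).  Inside the bootstrap class,
the Universal Coefficient Theorem turns this into a classification by
K-theory.  Both steps have analogues for actions of \(G=\Z/p\),
where~\(p\) is a prime.  Gabe and Szab\'o~\cite{Gabe-Szabo} prove that
\(\KK^G\)-equivalence classifies outer actions on stable Kirchberg
algebras up to cocycle conjugacy.  K\"ohler~\cite{Koehler} proves that
the objects of the equivariant bootstrap class correspond, up to
\(\KK^G\)-equivalence, to the countable exact modules over a certain
ring~\(\Kring\).  Such a module has three pieces \(M_0\), \(M_1\)
and~\(M_2\).  For an action on a \(\Cst\)-algebra~\(C\), the first two
are \(\K_*(C\rtimes G)\) and \(\K_*(C)\).  So actions on Cuntz
algebras lead to the problem of describing the exact modules with
cyclic~\(M_1\).

This problem was first studied by Grande~\cite{Grande} and solved by
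Meyer~\cite{Meyer}.  Meyer's main theorem lists nine families of
modules and a tenth that exists only for \(p=2\).  It says that an
exact module with cyclic~\(M_1\) is an extension of a uniquely
\(p\)-divisible module by a member of this list.  The methods
of~\cite{Meyer} have since been used in \cite{DellAmbrogio-Meyer,
  Izumi-Ohara, Meyer-Nadareishvili}, but we know of no other proof of
the theorem.  The original proof first develops a structure theory for
three classes of exact modules: those with a uniquely \(p\)-divisible
piece, those where a structure map vanishes, and those where a piece
splits as a direct sum.  Six propositions then treat the possible
cases.  Each of them finds a model on the list and embeds it into the
given module.

We prove the theorem without this structure theory, and we construct
the submodule only once.  The starting point is the grading.  After a
reduction, \(M_1\) lives in even degree.  Then the module is
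determined by~\(M_1\), the even part of~\(M_0\) and the odd part
of~\(M_2\), and these form one exact hexagon.  The even and odd parts
of~\(M_2\) are modules over~\(\Zt\) for a primitive \(p\)th root of
unity~\(\vartheta\).  The hexagon shows that \(1-\vartheta\) has
kernel and cokernel of order at most~\(p\) on each of them.  So each
contains one of five standard modules, with a uniquely \(p\)-divisible
quotient.  The submodule in the theorem consists of these two standard
modules, their preimage in~\(M_0\), and all of~\(M_1\).  It is exact
for formal reasons.  The nine families are the possible combinations
of the two standard modules.  No tool beyond the Snake Lemma is needed.

Several ingredients are due to Meyer: the presentation of~\(\Kring\)
in which the theorem is formulated, the list itself, the symmetry
for \(p=2\), the two subgroups of~\(M_1\) that organise the list, and
the example of a non-split extension.  Lemma~\ref{lem:standard} is a
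variant of \cite[Lemmas 6.9, 6.10 and~10.10]{Meyer}, and its proof is
a classical argument for Abelian groups (see~\cite{Kaplansky}).  Half
of the hexagon occurs in \cite[\S7.1]{Meyer} under a splitting
assumption on~\(M_0\).  What is new here is the reduction to the
hexagon, the uniform construction of the submodule, and the use of two
central operators to deal with the uniquely \(p\)-divisible parts.  We
take the presentation of~\(\Kring\) as its definition and prove
everything else that we use.  References to~\cite{Meyer} follow the
numbering of the arXiv version.

\section{Exact modules over K\"ohler's ring}
\label{sec:exact_modules}

All gradings are by~\(\Z/2\), and the suspension~\(\Sigma\) reverses
the grading.  We write \(W[f]\) for the kernel of an operator~\(f\) on
a group~\(W\).  Define polynomials \(N,g\in\Z[t]\) by
\[
  N(t)\defeq 1+t+\dotsb+t^{p-1},\qquad p-N(t)=(1-t)g(t).
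\]
Then \(g(1)=p(p-1)/2\), and \(g=1\) if \(p=2\).

\begin{definition}[{\cite[\S5]{Meyer}}]
  \label{def:module}
  A \emph{\(\Kring\)-module} is a direct sum
  \(M=M_0\oplus M_1\oplus M_2\) of graded Abelian groups with maps
  \(\Ga jk\colon M_k\to M_j\) for \(j\neq k\).  The maps \(\Ga12\)
  and~\(\Ga21\) are odd and the others are even.  Extend them by zero
  to~\(M\) and define operators \(s,t,x\) on~\(M\) by
  \[
    1-s\defeq\Ga12\Ga21+\Ga21\Ga12,\qquad
    x\defeq 1-t\defeq\Ga02\Ga20+\Ga20\Ga02.
  \]
  We require \(\Ga jk\Ga km=0\) whenever \(\{j,k,m\}=\{0,1,2\}\), and
  \begin{equation}
    \label{eq:relations}
    \begin{gathered}
      \Ga01\Ga10=N(t)\quad\text{on }M_0,\qquad
      \Ga10\Ga01=N(s)\quad\text{on }M_1,\\
      N(s)+N(t)=p\quad\text{on }M_2.
    \end{gathered}
  \end{equation}
  The module is \emph{exact} if \(\ker\Ga jk=\im\Ga km\) in~\(M_k\)
  whenever \(\{j,k,m\}=\{0,1,2\}\).
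\end{definition}

\begin{lemma}
  \label{lem:central}
  The operators \(s\) and~\(t\) are \(\Kring\)-module endomorphisms
  with \(s^p=t^p=1\) and \((1-s)(1-t)=0\).  On \(M_0\), \(M_1\)
  and~\(M_2\), the operator \(N(t)\) equals
  \[
    \Ga01\Ga10,\qquad p,\qquad \Ga21\,g(s)\,\Ga12,
  \]
  respectively.  So any integer that annihilates~\(M_1\) also
  annihilates~\(N(t)\).
\end{lemma}

\begin{proof}
  Both \(x\Ga jk\) and \(\Ga jk x\) vanish if \(1\in\{j,k\}\), and both
  equal \(\Ga jk\Ga kj\Ga jk\) otherwise.  So~\(t\) is a module map.
  Exchanging the indices \(0\) and~\(1\) shows the same for~\(s\).  The
  relation \(\Ga12\Ga20=0\) gives \((1-s)(1-t)=0\).  On~\(M_2\), we have
  \(p-N(s)=(1-s)g(s)=\Ga21 g(s)\Ga12\).  So the third relation
  in~\eqref{eq:relations} is equivalent to the formula for~\(N(t)\)
  on~\(M_2\).  The other two formulas are clear.  They all imply
  \(1-t^p=xN(t)=0\), and \(s^p=1\) follows by symmetry.
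\end{proof}

For \(p=2\), the relations~\eqref{eq:relations} say that
\(\Ga jk\Ga kj+\Ga jm\Ga mj=2\) on~\(M_j\) whenever
\(\{j,k,m\}=\{0,1,2\}\).  Hence we may also exchange the indices \(0\)
and~\(2\).  This gives a module with pieces \(\Sigma M_2\), \(M_1\)
and~\(\Sigma M_0\), which we call the \emph{twist} of~\(M\).  Twisting
is an involution and preserves exactness and extensions.  On~\(M_1\),
it exchanges the subgroups \(\im\Ga10\) and \(\im\Ga12\), and it
replaces~\(s\) by \(1-\Ga10\Ga01=-s\).

\begin{proposition}
  \label{pro:hexagon}
  Let~\(M\) be an exact \(\Kring\)-module such that \(E\defeq M_1\)
  lives in even degree.  Let~\(A\) be the even part of~\(M_0\)
  and~\(B\) the odd part of~\(M_2\).  Let \(i_A,q_A,i_B,q_B\) be the
  restrictions of \(\Ga01,\Ga10,\Ga21,\Ga12\).  Then the hexagon
  \[
    \begin{tikzcd}
      E \ar[r, "i_A"] & A \ar[r, "x"] & A \ar[d, "q_A"]\\
      B \ar[u, "q_B"] & B \ar[l, "x"'] & E \ar[l, "i_B"']
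    \end{tikzcd}
  \]
  is exact, and
  \begin{equation}
    \label{eq:hexagon}
    q_Ai_A=N(s),\quad q_Bi_B=1-s,\quad
    i_Aq_A=N(t),\quad i_B\,g(s)\,q_B=N(t).
  \end{equation}
  The hexagon determines~\(M\).  Namely,
  \[
    M_0\cong A\oplus\Sigma xB,\qquad M_2\cong xA\oplus\Sigma B,
  \]
  the map~\(\Ga20\) is~\(x\) on~\(A\) and the inclusion on~\(xB\), and
  the map~\(\Ga02\) is the inclusion on~\(xA\) and~\(x\) on~\(B\).
  Conversely, these formulas turn any exact hexagon
  satisfying~\eqref{eq:hexagon}, with \(t=1-x\), into an exact
  \(\Kring\)-module.
\end{proposition}

\begin{proof}
  Let~\(V\) be the even part of~\(M_2\).  Since~\(M_1\) has no odd
  part, \(\Ga12\) vanishes on~\(V\) and \(V\cap\im\Ga21=0\).  By
  exactness, \(\Ga20\colon A\to V\) is surjective and
  \(\Ga02\colon V\to A\) is injective.  Their composite is~\(x\).
  So~\(\Ga02\) identifies~\(V\) with~\(xA\), and \(A[x]=\im i_A\) and
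  \(xA=\ker q_A\).  In the same way, \(\Ga20\) identifies the odd part
  of~\(M_0\) with~\(xB\), and \(B[x]=\im i_B\) and \(xB=\ker q_B\).
  Exactness at the two copies of~\(E\) is the exactness of~\(M\)
  at~\(M_1\).  The formulas~\eqref{eq:hexagon} come from
  Definition~\ref{def:module} and Lemma~\ref{lem:central}.

  For the converse, the six exactness conditions for~\(M\) are those
  for the hexagon.  The relations~\eqref{eq:relations} hold on \(A\),
  \(B\) and~\(E\) by~\eqref{eq:hexagon}.  On \(xA\) and~\(xB\), they say
  that \(N(t)=0\).  This follows from~\eqref{eq:hexagon} because
  \(xi_A=0\) and \(xi_B=0\).
\end{proof}

\section{Modules over the cyclotomic integers}
\label{sec:cyclotomic}

Let \(\Sring\defeq\Z[t]/(t^p-1)\) and \(\Zt\defeq\Z[t]/(N(t))\).  We
write \(x=1-t\) in both rings.  The ideal \((N(t))\) in~\(\Sring\) is
\(\Z\cdot N(t)\).  The ring~\(\Zt\) is an integral domain with
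\(\Zt/(x)=\Z/p\).  It satisfies \(p\in(x)\) and \(x^{p-1}\in(p)\),
because \(N(t)\equiv x^{p-1}\bmod p\).  So~\(x\) is invertible on a
\(\Zt\)-module if and only if~\(p\) is.  It also follows that
\(\bigcap_n(x^n)=0\), so that each non-zero element of~\(\Zt\) has the
form~\(x^nf\) with \(f\notin(x)\).  Let
\[
  Q\defeq\Z[\vartheta,1/p]\bigm/x\Zt=\Z[\vartheta,1/x]\bigm/x\Zt.
\]
Then \(xQ=Q\), and \(Q[x]\cong\Z/p\) is generated by the class
of~\(1\).  The five standard modules from the introduction are \(0\),
\(\Zt\), \(Q\), \(\Zt\oplus Q\) and \(\Zt/(x^\ell)\).

\begin{lemma}
  \label{lem:standard}
  Let~\(W\) be a \(\Zt\)-module such that \(W[x]\) and \(W/xW\) are
  cyclic groups, with given generators \(w\) and~\(\bar v\).  There are
  a representative \(v\in W\) of~\(\bar v\) and a submodule
  \(W'=\Zt v\oplus T\) such that~\(x\) is invertible on \(W/W'\) and
  one of the following holds.
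  \begin{enumerate}
  \item \label{en:infinite}%
    If \(\bar v=0\), then \(v=0\); otherwise the annihilator of~\(v\)
    is zero.  If \(w=0\), then \(T=0\); otherwise there is an
    isomorphism \(Q\cong T\) that maps \(1\) to~\(w\).
  \item \label{en:finite}%
    Both \(\bar v\) and~\(w\) are non-zero and \(T=0\).  The annihilator
    of~\(v\) is~\((x^\ell)\) for some \(\ell\ge1\), and
    \(w=\tau x^{\ell-1}v\) for some \(\tau\in\{1,\dotsc,p-1\}\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The groups \(W[x]\) and \(W/xW\) are modules over \(\Zt/(x)\) and so
  have order \(1\) or~\(p\).  By the Snake Lemma, \(x\) is invertible on
  \(W/W'\) once \(W[x]\subseteq W'\) and \(W'/xW'\to W/xW\) is
  bijective.  Both conditions follow from either \ref{en:infinite}
  or~\ref{en:finite}.

  If \(w\neq0\), put \(w_0\defeq w\) and choose~\(w_{n+1}\) with
  \(xw_{n+1}=w_n\) for as long as possible.  Suppose that this stops at
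  \(w_{\ell-1}\notin xW\).  Then some multiple \(v=nw_{\ell-1}\) with
  \(p\nmid n\) represents~\(\bar v\).  We have \(x^\ell v=0\), and
  \(fx^{\ell-1}v=nfw\neq0\) for all \(f\notin(x)\).  This
  gives~\ref{en:finite}.

  If the process does not stop, then \(x^{-n}\mapsto w_n\) defines a
  module map \(Q\to W\).  It is injective because it is injective
  on~\(Q[x]\) and every element of~\(Q\) is killed by a power of~\(x\).
  Let~\(T\) be its image, and let \(T\defeq0\) if \(w=0\).  In both
  situations, \(xT=T\) and \(W[x]\subseteq T\).  So~\(x\) is injective
  on~\(W/T\).  If \(\bar v=0\), take \(v=0\).  Otherwise, let~\(v\) be
  any representative.  If \(x^nfv\in T\) with \(f\notin(x)\), then
  \(fv\in T\subseteq xW\), which contradicts \(\bar v\neq0\).  So~\(v\)
  has zero annihilator and \(\Zt v\cap T=0\).  This
  gives~\ref{en:infinite}.
\end{proof}

\section{Uniquely divisible modules}
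\label{sec:divisible}

An Abelian group is \emph{uniquely \(p\)-divisible} if~\(p\) acts
invertibly on it.  In this section, we describe the exact modules with
this property and show how they arise as summands and quotients.

\begin{example}[{\cite[Example~7.1]{Meyer}}]
  \label{exa:divisible}
  Given a graded \(\Z[1/p]\)-module~\(X\) and graded
  \(\Z[\vartheta,1/p]\)-modules \(Y\) and~\(Z\), put
  \[
    M_0\defeq X\oplus Y,\qquad M_1\defeq X\oplus Z,\qquad
    M_2\defeq Y\oplus\Sigma Z.
  \]
  Let \(\Ga01=1\) and \(\Ga10=p\) on~\(X\), let \(\Ga20=1\) and
  \(\Ga02=1-\vartheta\) on~\(Y\), and let \(\Ga21=1\) and
  \(\Ga12=1-\vartheta\) on~\(Z\).  Each map is zero on the remaining
  summand.
\end{example}

\begin{lemma}
  \label{lem:divisible}
  Every uniquely \(p\)-divisible exact \(\Kring\)-module is isomorphic
  to one as in Example~\textup{\ref{exa:divisible}}.
\end{lemma}

\begin{proof}
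  By Lemma~\ref{lem:central}, the module endomorphisms
  \[
    1-N(t)/p,\qquad 1-N(s)/p,\qquad (N(s)+N(t)-p)/p
  \]
  are orthogonal idempotents with sum~\(1\).  They vanish on \(M_1\),
  \(M_0\) and~\(M_2\), respectively.  Their images are exact modules.
  On the first image, \(N(t)=0\), the map~\(\Ga20\) is bijective, and
  \(\Ga02\Ga20=1-t\).  This gives~\(Y\).  The second image gives~\(Z\)
  in the same way.  On the third image, \(\Ga01\) is bijective and
  \(\Ga10\Ga01=N(s)=p\).  This gives~\(X\).
\end{proof}

\begin{lemma}
  \label{lem:split_off}
  Let~\(M\) be an exact \(\Kring\)-module with \(M_1\) cyclic of
  order~\(p^km\), where \(k\ge0\) and \(p\nmid m\).  Then
  \(M=L\oplus\tilde M\) for exact modules \(L\) and~\(\tilde M\) such
  that~\(L\) is uniquely \(p\)-divisible and \(\tilde M_1\cong\Z/p^k\).
\end{lemma}

\begin{proof}
  Choose \(r\in p^k\Z\) with \(rp\equiv1\bmod m\) and let
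  \(\pi\defeq rN(t)\).  Lemma~\ref{lem:central} gives \(N(t)^2=pN(t)\)
  and \(p^kmN(t)=0\).  Hence \(\pi^2=\pi\) and \(m\pi=0\).  On~\(M_1\),
  the map \(\pi=rp\) is the projection onto the subgroup of
  order~\(m\).  Take \(L\defeq\im\pi\) and \(\tilde M\defeq\ker\pi\).
\end{proof}

\begin{lemma}
  \label{lem:submodule}
  Let~\(M\) be an exact \(\Kring\)-module.  Let \(M_2'\subseteq M_2\)
  be a graded \(t\)-invariant subgroup such that~\(x\) is invertible on
  \(M_2/M_2'\).  Then
  \[
    M'\defeq\Ga20^{-1}(M_2')\oplus M_1\oplus M_2'
  \]
  is an exact submodule, and \(M/M'\) is exact and uniquely
  \(p\)-divisible.
\end{lemma}

\begin{proof}
  We have \(\Ga21(M_1)\subseteq M_2[x]\subseteq M_2'\).  Together with
  \(\Ga20\Ga01=0\) and \(\Ga20\Ga02=x\), this shows that~\(M'\) is a
  submodule.  In \(M''\defeq M/M'\), the map~\(\Ga20\) is injective by
  construction, and \(\Ga20\Ga02\) is bijective on~\(M_2''\).  So
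  \(\Ga20\) and~\(\Ga02\) are bijective.  Since \(M_1''=0\), the
  module~\(M''\) is exact.  Then~\(M'\) is exact by the long exact
  homology sequence.  Finally, \(N(t)=0\) on~\(M''\) by
  Lemma~\ref{lem:central}.  So~\(M''\) is a \(\Zt\)-module on
  which~\(x\), and hence~\(p\), is invertible.
\end{proof}

\section{The list of exact modules}
\label{sec:list}

\begin{theorem}[{\cite[Theorem~9.1]{Meyer}}]
  \label{the:main}
  Let~\(M\) be an exact \(\Kring\)-module with cyclic~\(M_1\).  There
  is an extension of exact \(\Kring\)-modules
  \[
    M'\into M\prto M''
  \]
  with the following properties.  The quotient~\(M''\) is uniquely
  \(p\)-divisible, and so has the form in
  Example~\textup{\ref{exa:divisible}}.  If~\(M_1\) has finite order
  prime to~\(p\), then \(M'=0\).  Otherwise, \(M'\) is isomorphic, up to
  suspension, to a module in Table~\textup{\ref{tab:list}} or, for
  \(p=2\), to the twist of one.  The group~\(M_1'\) is~\(M_1\)
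  if~\(M_1\) is infinite, and it is the \(p\)-primary part of~\(M_1\)
  otherwise.  For some~\(M\), no such extension splits.
\end{theorem}

The zero module and the suspension are tacit in~\cite{Meyer}.  They
are needed because each listed module has \(M_1=\Z\) or \(M_1=\Z/p^k\)
with \(k\ge1\), placed in even degree.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \(
  \begin{array}{c|ccc|cc|c}
    &E&P&R&A&B&\text{\cite{Meyer}}\\\hline
    1&\Z&E&0&\Sring&0&9.2\\
    2&\Z&pE&0&\Z&Q&9.4\\\hline
    3&\Z/p^k&E&E[p]&\Sring/(p^{k-1}N)&\Zt&9.15\\
    4&\Z/p^k&E&0&
      \bigl(\Sring/(p^kN)\oplus Q\bigr)/\langle(p^{k-1}N,1)\rangle
      &0&9.16\\
    5&\Z/p^k&E&0&\Sring/(x^\ell-cp^{k-1}N,\,p^kN)&0&9.12\\
    6&\Z/p^k&pE&0&(\Z/p^k\oplus Q)/\langle(p^{k-1},1)\rangle&Q&9.11\\
    7&\Z/p^k&pE&E[p]&\Z/p^{k-1}&\Zt\oplus Q&9.14\\
    8&\Z/p^k&pE&E[p]&\Z/p^{k-1}&\Zt/(x^\ell)&9.9\\
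    9&\Z/p^k&pE&E[p]&\Z/p^{k-1}&\Zt/(x)&9.7
  \end{array}
  \)
  \medskip
  \caption{The hexagons of the nine families, with \(N=N(t)\),
    \(P=\im q_A\) and \(R=\im q_B\).  The last column gives the number
    of the example in~\cite{Meyer}.}
  \label{tab:list}
\end{table}

The table describes each module by its hexagon as in
Proposition~\ref{pro:hexagon}.  The parameters are \(k,\ell\ge1\) and
\(c,\tau\in\{1,\dotsc,p-1\}\).  Rows 7 and~8 require \(p^k\neq2\), and
row~8 requires \(\ell\ge2\).  Row~9 has \(\ell=1\) and requires
\(k\ge2\), or \(k\ge3\) if \(p=2\).  Let \(e\defeq1\in E\).  The
structure maps are as follows.
\begin{itemize}
\item We have \(s=1\), except that \(s=1-\tau p^{k-1}\) in row~9.
\item If \(P=E\), then \(i_A(e)=N(t)\) and \(q_A(f)=f(1)e\) for
  \(f\in\Sring\).
\item If \(P=pE\), then~\(i_A\) is the obvious map from~\(E\).  On its
  image, \(t=1\) and~\(q_A\) is induced by~\(N(s)\).
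\item On a summand \(\Zt\) or \(\Zt/(x^\ell)\) of~\(B\), we have
  \(q_B(f)=p^{k-1}f(1)e\).  Both \(q_A\) and~\(q_B\) vanish on~\(Q\).
\item The element \(i_B(e)\) is \(1\in Q\) in rows 2, 6 and~7, it is
  \(\tau x^{\ell-1}\) in rows 8 and~9, and it is zero in the other rows.
\end{itemize}
So \(N(s)=p\), except that \(N(s)=2-2^{k-1}\tau\) in row~9 for \(p=2\).
These data are exactly the even part of~\(M_0\), the odd part
of~\(M_2\) and the maps to and from~\(M_1\) in Meyer's nine examples.
His tenth family \cite[Example~9.17]{Meyer} consists of their twists.

The next lemma shows that no row can be omitted.  The proof of
Theorem~\ref{the:main} does not depend on it.

\begin{lemma}
  \label{lem:rows_exact}
  Each row of Table~\textup{\ref{tab:list}} defines an exact
  \(\Kring\)-module.
\end{lemma}

\begin{proof}
  The relations~\eqref{eq:hexagon} follow from \(N(t)f=f(1)N(t)\)
  in~\(\Sring\) and the inclusions \((1-s)E\subseteq R\) and
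  \(g(s)R\subseteq P\).  The isomorphisms \(E/P\cong B[x]\) and
  \(B/xB\cong R\) are visible in the table.  Putting \(t=1\) in the
  presentation of~\(A\) kills~\(Q\) and shows that~\(q_A\) induces
  \(A/xA\cong P\).  It remains to see that~\(i_A\) induces
  \(E/R\cong A[x]\).  This is clear in rows 2 and 7--9.  In rows 1
  and~3, it holds because \(\Sring[x]=\Z N\) and
  \(\Z N\cap x\Sring=0\).  For the same reason, the first
  summand~\(A_0\) in rows 4 and~6 has \(A_0[x]\cong E\) and
  \(A_0[x]\cap xA_0=0\).  Therefore, gluing~\(Q[x]\) to a subgroup
  of~\(A_0[x]\) does not change the kernel of~\(x\).  In row~5, let
  \(\rho\defeq x^\ell-cp^{k-1}N\).  If \(f\rho\in\Z N\), then
  \(fx^\ell=0\) in~\(\Zt\), so that \(f\in\Z N\) and
  \(f\rho\in p^k\Z N\).  Hence~\(i_A\) is injective.  Its cokernel
  \(\Zt/(x^\ell)\) is finite.  So~\(A\) is finite and
  \(|A[x]|=|A/xA|=|E|\).
\end{proof}

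\begin{example}[{\cite[Example~9.3]{Meyer}}]
  \label{exa:not_split}
  Let \(\Sring_{(p)}\defeq\Z_{(p)}\otimes\Sring\), and put
  \(E\defeq\Z\), \(B\defeq0\) and
  \(A\defeq\{f\in\Sring_{(p)}:f(1)\in\Z\}\), with the maps of row~1.
  Since \(\Z_{(p)}=\Z+p\Z_{(p)}\), we have
  \(\Sring_{(p)}=A+\Z_{(p)}N\).  So \(xA=x\Sring_{(p)}=\ker q_A\).
  Also \(A[x]=A\cap\Z_{(p)}N=\Z N\).  Thus we get an exact
  module~\(M\).  It embeds into a finite-rank free
  \(\Z_{(p)}\)-module and so has no non-zero \(p\)-divisible subgroup.
  If an extension as in Theorem~\ref{the:main} split, then \(M=M'\).
  But~\(M\) is torsion-free and not finitely generated, whereas row~1
  is finitely generated and row~2 has torsion.  This proves the last
  assertion of the theorem.
\end{example}

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

By Lemma~\ref{lem:split_off}, we may assume that \(E\defeq M_1\) is
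\(\Z\) or~\(\Z/p^k\).  If \(E=0\), then~\(x\) is invertible on~\(M\) by
exactness, and Lemma~\ref{lem:submodule} with \(M_2'=0\) shows
that~\(M\) is uniquely \(p\)-divisible.  So let \(E\neq0\).  Being
indecomposable, \(E\) lives in one degree.  After a suspension, this
degree is even, and Proposition~\ref{pro:hexagon} applies.  Let
\[
  P\defeq\im q_A=\ker i_B,\qquad R\defeq\im q_B=\ker i_A.
\]
Let \(e\defeq1\in E\).  Let~\(z\) be the generator \(p^{k-1}e\)
of~\(E[p]\) if~\(E\) is finite, and let \(z\defeq0\) if \(E=\Z\).

\subsection{Normalising the action on \texorpdfstring{\(E\)}{E}}

The operator~\(s\) multiplies~\(E\) by an integer~\(\sigma\), and
\(\sigma\equiv\sigma^p\equiv1\bmod p\).  If \(p=2\), we twist if
necessary to arrange \(\sigma\equiv1\bmod4\).  If \(p=2\) and
\(E=\Z/2\), then \(\sigma=1\) works for both~\(M\) and its twist, and
we twist to arrange \(R\subseteq P\) as well.

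For odd~\(p\), we have \(g(\sigma)\equiv g(1)\equiv0\bmod p\).  So for
every~\(p\),
\[
  N(\sigma)=p-(1-\sigma)g(\sigma)\equiv p\bmod p^2.
\]
If \(E=\Z\), then \(\sigma^p=1\) forces \(\sigma=1\).  Thus
\(q_Ai_A=N(s)\) is~\(p\) times an automorphism of~\(E\).  It follows
that \(pE\subseteq P\) and \(R\subseteq E[p]\), that is,
\[
  P\in\{E,pE\},\qquad R\in\{0,E[p]\}.
\]
Moreover, \(g(\sigma)R\subseteq P\).  For odd~\(p\), this holds because
\(p\mid g(\sigma)\).  For \(p=2\), it holds because
\(E[2]\subseteq2E\) unless \(E=\Z/2\), where we have arranged it.  So
\(N(t)=0\) on~\(M_2\) by Lemma~\ref{lem:central}.  Hence \(B\) and
\(V\defeq xA\) are \(\Zt\)-modules.

\subsection{Constructing the submodule}

The hexagon gives
\begin{equation}
  \label{eq:four_groups}
  \begin{aligned}
    B[x]&=i_B(E)\cong E/P,&\qquad B/xB&\cong R,\\
    V[x]&=i_A(E[p])\cong E[p]/R,&\qquad V/xV&\cong P/pE.
  \end{aligned}
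\end{equation}
The first line is its exactness at the two copies of~\(B\).  For the
second line, note that \(V[x]=\im i_A\cap\ker q_A=i_A(\ker N(s))\), and
that the maps \(x\) and~\(q_A\) identify \(A/(xA+\im i_A)\) with
\(V/xV\) and with \(P/pE\), respectively.

All four groups are cyclic.  So Lemma~\ref{lem:standard} applies to
\(B\) and~\(V\).  For~\(B\), we choose \(w=i_B(e)\) and, if \(R\neq0\),
the class~\(\bar v\) that~\(q_B\) maps to~\(z\).  For~\(V\), we choose
\(w=-i_A(z)\) and, if \(P=E\), the class~\(\bar v\) that corresponds
to~\(e\).  Every representative of the latter class has the form~\(xy\)
with \(q_A(y)=e\).  So we get submodules
\[
  B'\subseteq B,\qquad V'=\Zt\,xy\oplus T\subseteq V,
\]
where \(q_A(y)=e\) if \(P=E\), and \(y=0\) if \(P=pE\).  Now apply
Lemma~\ref{lem:submodule} to \(M_2'\defeq V'\oplus\Sigma B'\).  It
gives an extension of exact modules \(M'\into M\prto M''\) with
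\(M_1'=E\) and with~\(M''\) uniquely \(p\)-divisible.
Lemma~\ref{lem:divisible} describes~\(M''\).  The hexagon of~\(M'\)
consists of \(E\), \(B'\) and
\[
  A'\defeq\{a\in A:xa\in V'\}.
\]

\subsection{Identifying the submodule}

It remains to find this hexagon in Table~\ref{tab:list}.
Lemma~\ref{lem:standard} and~\eqref{eq:four_groups} already
describe~\(B'\):
\[
  \begin{array}{c|cc}
    &P=E&P=pE\\\hline
    R=0&0&Q\\
    R\neq0&\Zt&\Zt\oplus Q\ \text{ or }\ \Zt/(x^\ell).
  \end{array}
\]
By our choice of generators, \(i_B\) and~\(q_B\) are given by the
formulas in Section~\ref{sec:list}.  Then so is \(s=1-q_Bi_B\).

Next, \(xT=T\) and \(A[x]=i_A(E)\) imply
\[
  A'=A_0+T\qquad\text{with}\qquad A_0\defeq i_A(E)+\Sring y.
\]
The operator~\(x\) maps \(A_0\cap T\) into \(\Zt\,xy\cap T=0\).  Since
\(T[x]\subseteq i_A(E)\), it follows that \(A_0\cap T=T[x]\).
Therefore,
\begin{equation}
  \label{eq:glue}
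  A'=A_0\quad\text{if }T=0,\qquad
  A'\cong(A_0\oplus Q)/\langle(i_A(z),1)\rangle\quad\text{if }T\cong Q.
\end{equation}
The map~\(q_A\) vanishes on \(T\subseteq xA\).  If~\(V\) falls under
Lemma~\ref{lem:standard}.\ref{en:infinite}, then \(T\cong Q\) precisely
when \(R\neq E[p]\).

First let \(P=pE\).  Then~\(V\) falls under~\ref{en:infinite} and
\(y=0\).  So \(A_0=i_A(E)\cong E/R\), on which \(t=1\) and~\(q_A\) is
induced by~\(N(s)\).  If \(E=\Z\), we get row~2.  If~\(E\) is finite
and \(R=0\), then~\eqref{eq:glue} gives row~6.  If \(R\neq0\), we get
row 7, 8 or~9, depending on~\(B'\).  The restrictions on~\(k\) in these
rows hold.  Indeed, \(E=\Z/2\) would give \(R=E\) and \(P=0\), which we
have excluded.  And \(1-\sigma\equiv\tau p^{k-1}\bmod p^k\) in row~9,
while \(1-\sigma\) is divisible by~\(p\), and by~\(4\) if \(p=2\).

Now let \(P=E\).  Then \(i_A(e)=i_Aq_A(y)=N(t)y\).  So
\(A_0=\Sring y\), and \(q_A(fy)=f(1)e\).  We compute the annihilator
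of~\(y\) in~\(\Sring\).  For \(n\in\Z\), it contains \(nN(t)\) if and
only if \(ne\in R\).

If~\(V\) falls under~\ref{en:infinite}, then \(fy=0\) implies
\(f\cdot xy=0\) and hence \(f\in\Z N(t)\).  So \(A_0\) is \(\Sring\)
for \(E=\Z\), it is \(\Sring/(p^{k-1}N(t))\) for \(R\neq0\), and it is
\(\Sring/(p^kN(t))\) for finite~\(E\) and \(R=0\).
By~\eqref{eq:glue}, we get rows 1, 3 and~4.

If~\(V\) falls under~\ref{en:finite}, then \(T=0\) and \(R\neq E[p]\).
So~\(E\) is finite and \(R=0\).  The element \(x^{\ell-1}\cdot xy\)
generates~\(V[x]\).  Thus there is \(c\in\{1,\dotsc,p-1\}\) with
\[
  x^\ell y=c\,i_A(z)=cp^{k-1}N(t)y.
\]
If \(fy=0\), then \(f\cdot xy=0\) and hence \(f\in(x^\ell,N(t))\).
Modulo \(x^\ell-cp^{k-1}N(t)\), such an~\(f\) is congruent to
\(nN(t)\) for some \(n\in\Z\), and \(fy=0\) then means \(p^k\mid n\).
So the annihilator of~\(y\) is \((x^\ell-cp^{k-1}N(t),p^kN(t))\), and
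we get row~5.  Together with Example~\ref{exa:not_split}, this proves
Theorem~\ref{the:main}.\qed

\end{document}
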